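\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CD}{C_\gamma^{\mathrm{DOZZ}}}

\title{A short proof of the DOZZ formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kupiainen, Rhodes and Vargas proved that the three point structure constants of
Liouville Conformal Field Theory (LCFT) are given by the DOZZ formula. We give a
short proof of their theorem, for all $\gamma\in(0,2)$ and all weights satisfying
the extended Seiberg bounds, starting from the basic moment bounds for Gaussian
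Multiplicative Chaos. The BPZ equations are derived from one integration by parts.
Evaluating their solutions at two points shows that the ratio of the two sides of
the formula depends only on the sum of the weights, and a scaling argument shows
that this dependence is exponential. No fusion estimate or tail expansion is
needed, and the reflection coefficient is never computed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

LCFT originates in Polyakov's theory of random two dimensional metrics \cite{Pol}.
In the bootstrap scheme of Belavin, Polyakov and Zamolodchikov \cite{BPZ}, its
correlation functions are assembled from the three point structure constants. Dorn
and Otto \cite{DO} and Zamolodchikov and Zamolodchikov \cite{ZZ} conjectured a
closed expression for these constants. Teschner \cite{Tes} then recovered it from
two shift equations, attached to the two degenerate fields of level two.

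The conjecture became a statement in probability when David, Kupiainen, Rhodes and
Vargas \cite{DKRV} constructed LCFT from Gaussian Multiplicative Chaos (GMC). It
was proved by Kupiainen, Rhodes and Vargas in \cite{KRV}, on the basis of their
companion paper \cite{KRVloc}, and it is an input to the proof of the conformal
bootstrap \cite{GKRV}. Their argument is explained in \cite{Var} and is the one
referred to in the surveys \cite{GKR,RV25}. We know of no other.

This paper gives a much shorter proof. It uses no result of \cite{KRV} or
\cite{KRVloc}; in particular the BPZ equations are proved here. The only inputs
are the standard facts on GMC and on special functions stated in the Appendix.

\subsection{LCFT correlation functions}
The theory depends on $\gamma\in(0,2)$ and $\mu>0$, and one sets
$Q=\frac\gamma2+\frac2\gamma$. Its correlation functions are formally integrals of
$\prod_k e^{\alpha_k\phi(z_k)}$ against
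\[
\exp\Big(-\frac1\pi\int_\C\big(|\partial\phi|^2+\pi\mu e^{\gamma\phi}\big)d^2x\Big)D\phi .
\]
M\"obius covariance allows one to place three points at $0,1,\infty$. What remains
is a function $C_\gamma(\alpha)$ of $\alpha=(\alpha_1,\alpha_2,\alpha_3)$, the
structure constant. By \cite{DKRV} it is an explicit multiple of a moment of a GMC
integral, see \eqref{defC} below. The order of this moment is $-s$, where
\[
s=s(\alpha)=\frac{\bar\alpha-2Q}{\gamma},\qquad \bar\alpha=\alpha_1+\alpha_2+\alpha_3 .
\]

\subsection{The DOZZ formula}
Let $l(x)=\Gamma(x)/\Gamma(1-x)$, and let $\Upsilon=\Upsilon_{\gamma/2}$ be the
entire function given for $0<\Re x<Q$ by
\begin{equation}\label{defUps}
\ln\Upsilon(x)=\int_0^\infty\Big((\tfrac Q2-x)^2e^{-t}
-\frac{\sinh^2((\frac Q2-x)\frac t2)}{\sinh(\frac{\gamma t}4)\sinh(\frac t\gamma)}\Big)\frac{dt}t .
\end{equation}
With $\Lambda=\pi\mu\, l(\frac{\gamma^2}4)(\frac\gamma2)^{2-\gamma^2/2}$, the DOZZ
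formula reads
\begin{equation}\label{DOZZ}
\CD(\alpha)=\Lambda^{-s}\,\frac{\Upsilon'(0)}{\Upsilon(\frac{\bar\alpha}2-Q)}
\prod_{k=1}^3\frac{\Upsilon(\alpha_k)}{\Upsilon(\frac{\bar\alpha}2-\alpha_k)} .
\end{equation}

Teschner's equations shift one weight by $\gamma$ or by $4/\gamma$. They change
$s$, and so they can only be read off from subleading terms of four point
functions. The second shift moreover leaves the region where $C_\gamma$ is
defined. Most of the work in \cite{KRV} is spent on these two difficulties. It
consists of fusion estimates, tail expansions of GMC, the continuation and exact
computation of the reflection coefficient, and the gluing of $C_\gamma$ across
$\alpha_1=Q$.

Our main observation is that one can instead move weight \emph{from one point to
another}, keeping $s$ fixed. The corresponding relations involve only the values
of a four point function at $0$ and $1$, and they stay inside the region of
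definition. They determine $C_\gamma$ up to a function of the single variable $s$.
That function is then found from one subleading term, for one degenerate field, in
a small range of weights of our choosing, and the coefficient of this term does
not have to be identified.

\subsection{Organization of the paper}
The theorem is stated in Section \ref{sec:main}, and Section \ref{sec:plan}
describes the argument and its sources. Its three ingredients occupy Sections
\ref{sec:an}, \ref{sec:bpz} and \ref{sec:refl}, and they are combined in Section
\ref{sec:proof}. The Appendix contains the standard inputs and the computations
with special functions.

\section{Probabilistic formulation and the main result}\label{sec:main}

\subsubsection*{Conventions and notations}
We write $|x|_+=\max(|x|,1)$ and
$\partial=\frac12(\partial_{x_1}-i\partial_{x_2})$. The standard basis of $\R^3$
is $e_1,e_2,e_3$, and $(z_1,z_2,z_3)=(0,1,\infty)$. The constants $C,c>0$ may
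depend on $\gamma$ and on the weights.

\subsection{Gaussian Free Field and Gaussian Multiplicative Chaos}
Let $X$ be the centered Gaussian field on $\C$ with covariance
\[
G(x,y)=\ln\frac{|x|_+|y|_+}{|x-y|}\ \ge\ -\ln2,
\]
and put $G(x,\infty)=\ln|x|_+$. Fix a smooth radial probability density $\varphi$
supported in the unit disk, and let
$\varphi_\epsilon=\epsilon^{-2}\varphi(\cdot/\epsilon)$ and
$X_\epsilon=X*\varphi_\epsilon$. The GMC measure $M=M_\gamma$ is the limit in
probability of
\begin{equation}\label{defM}
e^{\gamma X_\epsilon(x)-\frac{\gamma^2}2\E X_\epsilon(x)^2}|x|_+^{-4}d^2x ,
\end{equation}
and circle averages give the same limit \cite{Kah,Ber}. Both $G$ and
$|x|_+^{-4}d^2x$ are invariant under $x\mapsto1/x$, hence so is the law of $M$.

\subsection{Structure constants}
For real weights $\alpha_k<Q$ set
\[
\rho(\alpha)=\int_\C e^{\gamma\sum_k\alpha_kG(x,z_k)}M(d^2x)
=\int_\C\frac{|x|_+^{\gamma\bar\alpha}}{|x|^{\gamma\alpha_1}|x-1|^{\gamma\alpha_2}}M(d^2x).
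\]
The extended Seiberg bounds define the convex open set
\[
U=\Big\{\alpha\in\R^3:\ \alpha_k<Q\ \ \forall k,\quad
-s(\alpha)<\tfrac4{\gamma^2}\wedge\min_k\tfrac2\gamma(Q-\alpha_k)\Big\}.
\]
For $\alpha\in U$ the structure constant is, in the normalization of \cite{KRV},
\begin{equation}\label{defC}
C_\gamma(\alpha)=2\gamma^{-1}\mu^{-s}\,\Gamma(s)\,\E[\rho(\alpha)^{-s}].
\end{equation}
The expectation is finite by Lemma \ref{lem:mom}. The inversion $x\mapsto1/x$
shows that it is symmetric in $\alpha_1$ and $\alpha_3$.

\subsection{Statement of the main result}
\begin{theorem}[Kupiainen--Rhodes--Vargas]\label{th:main}
For all $\gamma\in(0,2)$, $\mu>0$ and $\alpha\in U$,
\[
C_\gamma(\alpha)=\CD(\alpha).
\]
\end{theorem}
At $s=0,-1,-2,\dots$ both sides have a pole, and the identity is meant after
division by $\Gamma(s)$.

\section{Strategy and plan of proof}\label{sec:plan}

Define $f=C_\gamma/\CD$ on $U$, with the factor $\Gamma(s)$ cancelled. We prove
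three properties of $f$.
\begin{description}
\item[Analyticity] $f$ is positive and real analytic on $U$ (Corollary
\ref{cor:an}).
\item[Exchange] For $\chi\in\{\frac\gamma2,\frac2\gamma\}$ one has
$f(\alpha-\chi e_1)=f(\alpha-\chi e_2)$ whenever $\alpha_k<Q$ and
$\bar\alpha>2Q+\chi$ (Corollary \ref{cor:ex}).
\item[Reflection] On a nonempty open set of weights, the ratio
\[
f(2Q-\alpha_1-\tfrac2\gamma,\alpha_2,\alpha_3)\big/f(\alpha_1-\tfrac2\gamma,\alpha_2,\alpha_3)
\]
depends only on $\alpha_1$ (Corollary \ref{cor:refl}).
\end{description}
If $\gamma^2\notin\Q$, the first two properties give $f(\alpha)=\Phi(s(\alpha))$
for some function $\Phi$. The third says that $\Phi(s+\kappa)/\Phi(s)$ does not
depend on $s$, so $\Phi$ is an exponential. The moments of order $0$ and $1$ give
$\Phi(0)=\Phi(-1)=1$, and hence $\Phi=1$. Rational values of $\gamma^2$ follow by
continuity.

Several ideas are borrowed. The use of two degenerate fields to produce
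incommensurate periods is due to Teschner \cite{Tes}. The determination of a four
point function from its single-valuedness goes back to Dotsenko and Fateev
\cite{DF} and was made rigorous for LCFT in \cite{KRVloc}. The exchange relation
is implicit in these works. Section \ref{sec:an} is a condensed form of the
argument of \cite[Section 6]{KRV}. The BPZ equations were first proved in
\cite{KRVloc}, and other approaches are in \cite{Zhu,WX}. Our derivation
transposes to GMC the integration by parts familiar for Selberg integrals
\cite{Ao}; the analogy with Coulomb gas integrals also guides \cite{Zhu}. Theorem
\ref{th:refl} is a weak form of the fusion with reflection discovered in
\cite[Section 9]{KRV}. We prove it differently, by a telescoping sum in the spirit
of Goldie's implicit renewal theory \cite{Go}, which was applied to GMC in
\cite{BJ,Wong}.

\section{Analyticity in the weights}\label{sec:an}

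For $n\ge1$ let
\[
\mathcal D_n=\{x:\ |x|\ge e^{-n},\ |x-1|\ge e^{-n},\ |x|\le e^n\},
\]
and let $\rho_n(\alpha)$ be the part of the integral $\rho(\alpha)$ over
$\mathcal D_n$.

\begin{theorem}\label{th:an}
The function $\alpha\mapsto\E[\rho(\alpha)^{-s(\alpha)}]$ is real analytic on $U$.
\end{theorem}

\begin{proof}
Fix $\alpha\in U$ and let $p_0=-s(\alpha)$. Put $\Delta_1(\alpha,p)=\rho_1^p$ and
$\Delta_n(\alpha,p)=\rho_n^p-\rho_{n-1}^p$ for $n\ge2$. We claim that for some
$r>1$,
\begin{equation}\label{Delta}
\|\Delta_n(\alpha,p)\|_{L^r}\le Ce^{-cn}\qquad\text{for all complex $p$ near $p_0$.}
\end{equation}
Indeed, for $b\in(0,1)$ and $n\ge2$,
\[
|\Delta_n|\le|p|\int_{\rho_{n-1}}^{\rho_n}t^{\Re p-1}dt
\le\frac{|p|}b\,(\rho-\rho_{n-1})^b\,\big(\rho_1^{\Re p-b}+\rho^{\Re p-b}\big).
\]
By Lemma \ref{lem:mom} and the definition of $U$, the last factor is bounded in
$L^{r_1}$ for some $r_1>1$ independent of $b$. With $q$ as in that lemma,
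$(\rho-\rho_{n-1})^b$ is exponentially small in $L^{q/b}$. Choosing $b$ so that
$1/r:=1/r_1+b/q<1$ gives \eqref{Delta}.

Let $\xi_n^k$ be the average of $X$ over the boundary circle of $\mathcal D_n$
centered at $z_k$. Its variance is at most $n+2$. For $x\in\mathcal D_n$ the mean
value property gives $\E[X(x)\xi_n^k]=G(x,z_k)$ if $k=1,3$, and
$\E[X(x)\xi_n^2]=G(x,1)+\delta_n$, where $\delta_n\in[0,1]$ is the average of
$\ln|\cdot|_+$ over the second circle. Put $\xi_n(\beta)=\sum_k\beta_k\xi_n^k$.
The variable $\Delta_n$ is homogeneous of degree $p$ in the restriction of $M$ to
$\mathcal D_n$. So for real $(\beta,p)$ near $(0,p_0)$ the Cameron--Martin theorem
gives
\[
\E[\rho(\alpha+\beta)^p]=\sum_{n\ge1}\E[\Delta_n(\alpha+\beta,p)]
=\sum_{n\ge1}e^{-\gamma p\beta_2\delta_n}\,
\E\Big[e^{\xi_n(\beta)-\frac12\E[\xi_n(\beta)^2]}\Delta_n(\alpha,p)\Big].
\]
Each term on the right is holomorphic in $(\beta,p)\in\C^4$ near $(0,p_0)$. By
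H\"older's inequality and \eqref{Delta} it is at most $Ce^{Cn|\beta|^2-cn}$, so
the series converges uniformly for small $\beta$. Finally take
$p=-s(\alpha+\beta)$.
\end{proof}

Together with Lemma \ref{lem:dozz}(i) this gives:
\begin{corollary}\label{cor:an}
The function $f$ is positive and real analytic on $U$.
\end{corollary}

\section{The BPZ equations and their consequences}\label{sec:bpz}

\subsection{Four point functions}\label{sub:four}
Fix $\chi\in\{\frac\gamma2,\frac2\gamma\}$ and weights such that
\begin{equation}\label{four}
\alpha_k<Q\quad\forall k,\qquad\bar\alpha>2Q+\chi .
\end{equation}
In this section and the next, $s$ stands for
$s(\alpha-\chi e_1)=(\bar\alpha-\chi-2Q)/\gamma>0$. Set
\[
a=\frac{\gamma\chi}2\in(0,1],\qquad\theta_k=\chi(Q-\alpha_k),\qquad
t_0=as,\qquad t_k=t_0+\theta_k\quad(k=1,2,3).
\]
Since $\chi(Q-\chi)=1$, we have
\begin{equation}\label{sum}
2t_0+\theta_1+\theta_2+\theta_3=1 .
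\end{equation}
In particular all the $\theta_k$ and $t_j$ lie in $(0,1)$. Noting that
$\gamma(\bar\alpha-\chi)=4+\gamma^2(s+1)$, we define
\[
m(d^2x)=|x|_+^{4+\gamma^2(s+1)}M(d^2x),\qquad
w_z(x)=\frac{|x-z|^{2a}}{|x|^{\gamma\alpha_1}|x-1|^{\gamma\alpha_2}},
\]
\[
K(z)=\int_\C w_z\,dm,\qquad T(z)=\E[K(z)^{-s}].
\]
Up to explicit factors, $T$ is the four point function with weight $-\chi$ at $z$.
We shall only use that
\begin{equation}\label{ends}
K(0)=\rho(\alpha-\chi e_1),\qquad K(1)=\rho(\alpha-\chi e_2).
\end{equation}

\subsection{BPZ equations}
\begin{theorem}\label{th:bpz}
The function $T$ is continuous on $\C$. In the sense of distributions on
$\C\setminus\{0,1\}$,
\begin{equation}\label{bpz}
z(z-1)\,\partial^2T+\big[(1-\theta_1)(z-1)+(1-\theta_2)z\big]\partial T+t_0t_3\,T=0 .
\end{equation}
\end{theorem}

The theorem is a consequence of the following identity, which we prove afterwards.

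\begin{lemma}\label{lem:loop}
Let $w\ge0$ be smooth, compactly supported and not identically zero, let $v$ be
smooth near its support, and put $W=\int w\,dm$. Then
\[
\E\Big[W^{-s-1}\!\int\partial(vw)\,dm\Big]
=-\frac{\gamma^2}4(s+1)\,\E\Big[W^{-s-2}\!\iint\frac{v(x)-v(y)}{x-y}\,w(x)w(y)\,m(d^2x)m(d^2y)\Big].
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:bpz}]
Let $z$ range over a compact set. Choose a ball at positive distance from this set
and from $\{0,1\}$, and let $Y$ be its $M$-mass. Then $cY\le K(z)\le C\rho(\alpha)$
and $Y$ has all negative moments. So $T$ is continuous by dominated convergence.

\emph{Derivatives of $T$.} Suppose now that the compact set is at distance
$2\delta>0$ from $\{0,1\}$. Put
\[
I_j=\int\frac{w_z(x)}{(x-z)^j}\,m(d^2x)\quad(j=1,2),\qquad
J=\int\frac{w_z(x)}{|x-z|^2}\,m(d^2x).
\]
We have $|I_2|\le J$, and $|I_1|^2\le KJ$ by Cauchy--Schwarz. Splitting $J$ at
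$|x-z|=\delta$, we obtain
\begin{equation}\label{dom}
K^{-s}+K^{-s-1}\big(|I_1|+J\big)+K^{-s-2}|I_1|^2\le CZ,
\end{equation}
where
\[
Z=Y^{-s}+Y^{-s-1}\int_{|x-z|<\delta}|x-z|^{2a-2}M(d^2x).
\]
Since $G\ge-\ln2$, formula \eqref{CM} gives $\E[Y^{-s-1}M(d^2x)]\le C\,d^2x$. As
$a>0$, it follows that $\E Z$ is bounded uniformly in $z$.

Replace $|x-z|^{2a}$ by $(|x-z|^2+\epsilon)^a$ in $K$. This increases $K$ and
makes it smooth in $z$. Because $a\le1$, the $\partial$-derivatives of $K^{-s}$ of
order at most two are still bounded by $CZ$. Letting $\epsilon\to0$, we get in the
sense of distributions
\begin{equation}\label{der}
\partial T=sa\,\E[K^{-s-1}I_1],\qquad
\partial^2T=-sa\,\E\big[(a-1)K^{-s-1}I_2-a(s+1)K^{-s-2}I_1^2\big].
\end{equation}

\emph{Integration by parts.} Fix $z$, and let $\sigma=z(z-1)$ and
$v(x)=x(x-1)/(x-z)$. Direct computation gives
\[
\frac{v(x)-v(y)}{x-y}=1-\frac{\sigma}{(x-z)(y-z)},\qquad
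\frac{\partial_x(vw_z)}{w_z}=c_0+\frac{c_1}{x-z}+\frac{(a-1)\sigma}{(x-z)^2},
\]
with
\[
c_0=1+a-\frac\gamma2(\alpha_1+\alpha_2),\qquad
c_1=-\frac{\gamma}{2\chi}\big[(1-\theta_1)(z-1)+(1-\theta_2)z\big].
\]
We apply Lemma \ref{lem:loop} to $w=\eta w_z$, with the cutoff
\[
\eta(x)=\Big[\psi\Big(\frac{|x|}\epsilon\Big)\psi\Big(\frac{|x-1|}\epsilon\Big)
\psi\Big(\frac{|x-z|}\epsilon\Big)\psi\Big(\frac1{\epsilon|x|}\Big)\Big]^j .
\]
Here $\psi$ is smooth, $0\le\psi\le1$, $\psi=0$ on $[0,1]$, $\psi=1$ on
$[2,\infty)$, and $j$ is a large fixed integer. The bound \eqref{dom} holds with
$\eta$ inserted in all the integrals. So every term converges as $\epsilon\to0$,
once we check that $\E[W^{-s-1}\int|v\,\partial\eta|\,w_z\,dm]\to0$.

On the annulus around $z$ we have $|v\,\partial\eta|\le C|x-z|^{-2}$, and this
part tends to $0$ because $\E Z<\infty$. On the union $N_\epsilon$ of the annuli
around $0,1,\infty$ we have $|v\,\partial\eta|\le C\eta^{1-1/j}$, because $v$
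vanishes at $0$ and $1$ and grows linearly. By H\"older's inequality this part is
at most
\[
C\,\E\Big[Y^{-s-1/j}\Big(\int_{N_\epsilon}w_z\,dm\Big)^{1/j}\Big].
\]
For $j$ large it tends to $0$ by Lemma \ref{lem:mom} and dominated convergence. We
conclude that
\[
\Big(c_0+\frac{\gamma^2}4(s+1)\Big)T+c_1\E[K^{-s-1}I_1]
+\sigma\,\E\Big[(a-1)K^{-s-1}I_2-\frac{\gamma^2}4(s+1)K^{-s-2}I_1^2\Big]=0 .
\]
Multiply this by $-s\chi^2$ and compare with \eqref{der}. We have
$\chi^2\gamma^2/4=a^2$, and for our two values of $\chi$ we also have
$\chi^2(a-1)=a(a-1)$. So the third term becomes $\sigma\,\partial^2T$. The second
becomes the middle term of \eqref{bpz}. The first becomes
$t_0(1-\theta_1-\theta_2-t_0)T$, which equals $t_0t_3T$ by \eqref{sum}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:loop}]
The covariance of $X_\epsilon$ is $g_\epsilon(x-y)+u_\epsilon(x)+u_\epsilon(y)$,
where $g_\epsilon=-\ln|\cdot|*\varphi_\epsilon*\varphi_\epsilon$ and
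$u_\epsilon=\ln|\cdot|_+*\varphi_\epsilon$. As $\varphi$ is radial,
$\partial g_\epsilon(0)=0$ and
\[
\partial g_\epsilon(x)=-\frac{h_\epsilon(|x|)}{2x},
\]
where $h_\epsilon(r)\in[0,1]$ is the mass of
$\varphi_\epsilon*\varphi_\epsilon$ in the disk of radius $r$. In particular
$h_\epsilon(r)=1$ for $r\ge2\epsilon$. By \eqref{defM}, the measures
\[
m_\epsilon(d^2x)=\exp\Big(\gamma X_\epsilon(x)+\gamma^2s\,u_\epsilon(x)
-\frac{\gamma^2}2g_\epsilon(0)\Big)d^2x
\]
converge locally to $m$. Let $W_\epsilon=\int w\,dm_\epsilon$. Integration by
parts in $x$ gives
\[
\int\partial(vw)\,dm_\epsilon
=-\int vw\,(\gamma\,\partial X_\epsilon+\gamma^2s\,\partial u_\epsilon)\,dm_\epsilon .
\]
Gaussian integration by parts gives
\begin{multline*}
\E\big[\partial X_\epsilon(x)\,e^{\gamma X_\epsilon(x)}W_\epsilon^{-s-1}\big]\\
=-\gamma\,\E\Big[e^{\gamma X_\epsilon(x)}W_\epsilon^{-s-1}\Big(s\,\partial u_\epsilon(x)
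+\frac{s+1}{W_\epsilon}\int\partial g_\epsilon(x-y)\,w(y)\,m_\epsilon(d^2y)\Big)\Big].
\end{multline*}
When these are combined, the terms in $\partial u_\epsilon$ cancel. Symmetrizing
in $x$ and $y$, we obtain the identity of the lemma for $m_\epsilon$, with an
extra factor $h_\epsilon(|x-y|)$ in the double integral.

Now let $\epsilon\to0$. The difference quotient of $v$ is bounded on the support
of $w\otimes w$, and $m$ has no atoms, so the variables under the two expectations
converge in probability. By (M1) in Section \ref{sub:chaos} and H\"older's
inequality, they are bounded in $L^r$ for some $r>1$. Hence the expectations
converge.
\end{proof}

\subsection{The exchange relation}
Equation \eqref{bpz} is hypergeometric, and it has essentially one real single
valued solution. By Lemma \ref{lem:hyp},
\begin{equation}\label{T10}
\frac{T(1)}{T(0)}=\frac{l(\theta_2)\,l(t_1)}{l(\theta_1)\,l(t_2)},
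\end{equation}
and as $z\to0$,
\begin{equation}\label{Texp}
T(z)=T(0)\big(1-\omega|z|^{2\theta_1}+O(|z|)\big),\qquad
\omega=\frac{l(t_1)}{\theta_1^2\,l(\theta_1)^2\,l(t_0)\,l(t_2)\,l(t_3)} .
\end{equation}
By \eqref{ends}, the left side of \eqref{T10} is
$C_\gamma(\alpha-\chi e_2)/C_\gamma(\alpha-\chi e_1)$. By Lemma
\ref{lem:dozz}(ii), the right side is the same ratio for $\CD$. This proves:

\begin{corollary}\label{cor:ex}
Under \eqref{four}, $f(\alpha-\chi e_1)=f(\alpha-\chi e_2)$.
\end{corollary}

\section{Fusion with reflection}\label{sec:refl}

In this section $\chi=\frac2\gamma$, so that $a=1$ and $t_0=s$. We restrict the
weights to the box
\begin{equation}\label{box}
\kappa:=\theta_1\in(0,\tfrac1{10}),\qquad\theta_2,\theta_3\in(\tfrac14,\tfrac13),
\end{equation}
on which \eqref{four} holds. Put
$\hat\alpha=(2Q-\alpha_1-\chi,\alpha_2,\alpha_3)$. Then $\hat\alpha\in U$ and
$s(\hat\alpha)=s+\kappa$.

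\begin{theorem}\label{th:refl}
Under \eqref{box}, we have
$\omega\,C_\gamma(\alpha-\chi e_1)=r(\alpha_1)\,C_\gamma(\hat\alpha)$, where
$r(\alpha_1)$ does not depend on $\alpha_2,\alpha_3$.
\end{theorem}

\begin{proof}
Introduce
\[
A=\int_{|x|<1}|x|^{-\gamma\alpha_1}M(d^2x),\qquad B=K(0),\qquad
L=\lim_{q\uparrow\kappa}\,(\kappa-q)\,\E[A^qB^{-s-q}].
\]
The next two lemmas evaluate $L$ in two ways. Equating the results gives the
theorem, with
$r(\alpha_1)=\mu^\kappa\kappa^{-1}\Gamma(1-\kappa)\,d(\alpha_1)$.
\end{proof}

\begin{lemma}\label{lem:L1}
$\displaystyle L=\frac{\kappa\,\Gamma(s)}{\Gamma(1-\kappa)\Gamma(s+\kappa)}\,\omega\,T(0)$.
\end{lemma}

\begin{lemma}\label{lem:L2}
$L=d(\alpha_1)\,\E[\rho(\hat\alpha)^{-s-\kappa}]$, where $d(\alpha_1)$ does not
depend on $\alpha_2,\alpha_3$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:L1}]
Let $\nu(d^2x)=|x|^{-\gamma\alpha_1}|x-1|^{-\gamma\alpha_2}m(d^2x)$. Since $a=1$,
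the function $K$ is a quadratic polynomial:
\[
K(z)=\int|x-z|^2\,\nu(d^2x)=B-2\Re\Big(\bar z\int x\,\nu(d^2x)\Big)+|z|^2\nu(\C).
\]
Put
$S=\int|x|\,\nu(d^2x)=\rho(\alpha_1-\frac1\gamma,\alpha_2,\alpha_3-\frac1\gamma)$.
By Lemma \ref{lem:mom} and \eqref{box}, $\E S^{1/4}<\infty$. We have
$A=\int_{|x|<1}|x-1|^{\gamma\alpha_2}\nu(d^2x)$ with $\alpha_2>0$, so that
$|\nu(\C)-A|\le CS$. Hence
\[
\big|K(z)-B-|z|^2A\big|\le C|z|S\qquad\text{for }|z|\le1 .
\]
Both $K(z)$ and $B$ are at least $cY$, with $Y$ the $M$-mass of a fixed distant
ball. Using $|x^{-s}-y^{-s}|\le C|x-y|^{1/5}(x\wedge y)^{-s-1/5}$ and H\"older's
inequality, we get
\[
\big|T(z)-\E[(B+|z|^2A)^{-s}]\big|\le C|z|^{1/5}\,\E[S^{1/5}Y^{-s-1/5}]\le C|z|^{1/5}.
\]
By \eqref{Texp}, the bounded function $F(u)=\E[B^{-s}-(B+uA)^{-s}]$ therefore
satisfies $F(u)=\omega T(0)u^\kappa+O(u^{1/10})$ as $u\to0$. Fubini's theorem and
Euler's beta integral now give, as $q\uparrow\kappa$,
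\[
\frac{\Gamma(1-q)\Gamma(s+q)}{q\,\Gamma(s)}\,\E[A^qB^{-s-q}]
=\int_0^\infty F(u)\,u^{-q-1}du=\frac{\omega\,T(0)}{\kappa-q}+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:L2}]
Let $A_n$ be the part of $A$ coming from $|x|<e^{-n}$, and let $\xi_n$ be the
average of $X$ over $|x|=e^{-n}$. Then
\[
\E\xi_n^2=n,\qquad\E[X(x)\xi_n]=n\wedge G(x,0).
\]
Comparing covariances shows that, on the unit disk, the field
$X^{(n)}=X(e^{-n}\cdot)-\xi_n$ has the same law as $X$. Let $A_0^{(n)},A_1^{(n)}$
be the variables $A_0,A_1$ computed with $X^{(n)}$, and for $0<q\le\kappa$ set
\[
H_n(q)=(A_0^{(n)})^q-(A_1^{(n)})^q\ge0 .
\]
The law of the process $H_n(\cdot)$ does not depend on $n$. By subadditivity,
$H_0(q)\le1+(A_0-A_1)^\kappa$, which is in $L^2$ because $\E[A_0-A_1]<\infty$. So
the $H_n(q)$ are bounded in $L^2$, and $\|H_n(q)-H_n(\kappa)\|_{L^2}\to0$ as
$q\uparrow\kappa$, uniformly in $n$.

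\emph{Telescoping.} Scaling gives
$A_{n+j}=e^{\gamma\xi_n-\gamma(Q-\alpha_1)n}A_j^{(n)}$ for $j=0,1$, and
$Q-\alpha_1=\gamma\kappa/2$. Hence
\[
A^q=\sum_{n\ge0}(A_n^q-A_{n+1}^q)
=\sum_{n\ge0}e^{\gamma q\xi_n-\gamma^2q\kappa n/2}H_n(q).
\]
Apply the Cameron--Martin theorem to $\gamma q\xi_n$. The shift is constant on
$|x|\le e^{-n}$, so it leaves $X^{(n)}$ unchanged, and we get
\begin{equation}\label{tele}
\E[A^qB^{-s-q}]=\sum_{n\ge0}e^{-\gamma^2q(\kappa-q)n/2}\,\E\big[B_{n,q}^{-s-q}H_n(q)\big],
\end{equation}
where
\[
B_{n,q}=\int e^{\gamma^2q\,(n\wedge G(x,0))}|x|^2\,\nu(d^2x).
\]
As $n\uparrow\infty$ and $q\uparrow\kappa$, the variable $B_{n,q}$ increases to
$\rho(\alpha_1-\chi+\gamma\kappa,\alpha_2,\alpha_3)=\rho(\hat\alpha)$. Since
$B_{n,q}^{-s-q}\le1+B^{-s-\kappa}$, it follows that
$B_{n,q}^{-s-q}\to\rho(\hat\alpha)^{-s-\kappa}$ in $L^2$.

\emph{Decorrelation.} We claim that $H_n(\kappa)$ converges weakly in $L^2$ to the
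constant $\E H_0(\kappa)$. It suffices to test against $e^{\xi-\E\xi^2/2}$ with
$\xi=\int Xg\,d^2x$ and $g$ a real test function, since these variables span a
dense subspace. Such a weight shifts $X$ by a continuous function. It therefore
shifts $X^{(n)}$ by a deterministic function which tends to $0$ uniformly on the
unit disk. So it multiplies each of the masses $A_1^{(n)}$ and
$A_0^{(n)}-A_1^{(n)}$ by a factor in $[e^{-\epsilon_n},e^{\epsilon_n}]$, with
$\epsilon_n\to0$ deterministic. The formula
\[
(x+y)^\kappa-x^\kappa=\kappa\int_0^1y\,(x+ty)^{\kappa-1}dt
\]
shows that $H_n(\kappa)$ is multiplied by a factor in
$[e^{-2\epsilon_n},e^{2\epsilon_n}]$. This proves the claim.

The expectations in \eqref{tele} are thus bounded, and they converge to
$\E[H_0(\kappa)]\,\E[\rho(\hat\alpha)^{-s-\kappa}]$ as $(n,q)\to(\infty,\kappa)$.
Summing the geometric series gives the lemma, with
$d(\alpha_1)=\frac2{\gamma^2\kappa}\E[A_0^\kappa-A_1^\kappa]$.
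\end{proof}

By Lemma \ref{lem:dozz}(iii), $\CD$ satisfies a relation of the same form as in
Theorem \ref{th:refl}. Dividing one by the other gives:

\begin{corollary}\label{cor:refl}
Under \eqref{box}, the ratio $f(\hat\alpha)/f(\alpha-\frac2\gamma e_1)$ depends
only on $\alpha_1$.
\end{corollary}

\section{Proof of the DOZZ formula}\label{sec:proof}

We must show that $f=1$. In the first two subsections we assume
$\gamma^2\notin\Q$.

\subsection{The ratio depends only on $s$}
Fix $\frac2\gamma<\ell<\alpha_3<Q$, and consider the analytic function
\[
g(u)=f(Q-u,\,Q-\ell+u,\,\alpha_3),\qquad0<u<\ell .
\]
For $\chi\in\{\frac\gamma2,\frac2\gamma\}$ and $0<u<\ell-\chi$, the weights
$(Q-u,Q-\ell+u+\chi,\alpha_3)$ satisfy \eqref{four}. Corollary \ref{cor:ex} then
gives $g(u+\chi)=g(u)$. The case $\chi=\frac\gamma2$ extends $g$ to an analytic
$\frac\gamma2$-periodic function on $\R$. The identity
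$g(u+\frac2\gamma)=g(u)$ holds on an interval, and so on all of $\R$. The two
periods are incommensurate, hence $g$ is constant.

Thus $\partial_{\alpha_1}f=\partial_{\alpha_2}f$ on a nonempty open subset of $U$,
and by analyticity on $U$. The symmetry of $f$ in $\alpha_1,\alpha_3$ gives
$\partial_{\alpha_3}f=\partial_{\alpha_2}f$. As $U$ is convex, we conclude that
$f(\alpha)=\Phi(s(\alpha))$, with $\Phi$ positive and analytic on the interval
$s(U)$.

\subsection{The ratio is equal to one}
Let $s\in(\frac16,\frac15)$ and $\kappa\in(0,\frac1{10})$. In Section
\ref{sec:refl} take $\theta_1=\kappa$ and
$\theta_2=\theta_3=\frac12(1-\kappa-2s)$. Then \eqref{box} holds, and $t_0=s$ by
\eqref{sum}. Corollary \ref{cor:refl} says that $\Phi(s+\kappa)/\Phi(s)$ does not
depend on $s$, that is,
\[
(\ln\Phi)'(s+\kappa)=(\ln\Phi)'(s).
\]
So $(\ln\Phi)'$ is constant on an interval, and $\ln\Phi$ is affine on $s(U)$. By
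Lemma \ref{lem:dozz}(iv), $\Phi(0)=\Phi(-1)=1$. Hence $\Phi=1$.

\subsection{Rational values of $\gamma^2$}
Let $\gamma\in(0,2)$ be arbitrary. By Corollary \ref{cor:an} it suffices to prove
$f=1$ on the nonempty open subset of $U$ where $-1<s<0$ and $\gamma\alpha_k<2$ for
all $k$. Fix such an $\alpha$. The weight
$w^\gamma=e^{\gamma\sum_k\alpha_kG(\cdot,z_k)}$ then belongs to
$L^1(|x|_+^{-4}d^2x)$, and it is continuous in $\gamma$ in this space.

Take $0=\gamma_0<\gamma_1<\gamma_2<\dots$ converging to $\gamma$, with
$\gamma_n^2\notin\Q$ for $n\ge1$. Realize $X$ as
\[
\gamma X=\sum_{j\ge1}(\gamma_j^2-\gamma_{j-1}^2)^{1/2}X^j ,
\]
where the $X^j$ are independent copies of $X$. The $n$-th partial sum has the law
of $\gamma_nX$. Let $M_{\gamma_n}$ be its GMC measure. Then
\[
\int w^\gamma dM_{\gamma_n}=\E[\rho(\alpha)\mid X^1,\dots,X^n].
\]
Indeed the corresponding identity is immediate for the approximations
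\eqref{defM}, and it passes to the limit in $L^1$. By martingale convergence,
$\int w^\gamma dM_{\gamma_n}\to\rho(\alpha)$ in $L^1$, and hence also
$\int w^{\gamma_n}dM_{\gamma_n}\to\rho(\alpha)$ in $L^1$. The orders of the
moments in \eqref{defC} converge to $-s\in(0,1)$, so
$C_{\gamma_n}(\alpha)\to C_\gamma(\alpha)$. Finally $\CD(\alpha)$ is continuous in
$\gamma$ by \eqref{defUps}, \eqref{DN} and \eqref{N}. This completes the proof of
Theorem \ref{th:main}.\qed

\section{Appendix}

\subsection{The Cameron--Martin theorem}
Let $\xi$ belong to the Gaussian space of $X$, and suppose that
$h(x)=\E[X(x)\xi]$ is continuous. Under the weight $e^{\xi-\E\xi^2/2}$, the pair
$(X,M)$ has the law of $(X+h,e^{\gamma h}M)$. We also use the version for a point
sampled from $M$: for measurable $F\ge0$,
\begin{equation}\label{CM}
\E[F(M)\,M(d^2x)]=\E\big[F(e^{\gamma^2G(x,\cdot)}M)\big]\,|x|_+^{-4}d^2x .
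\end{equation}
See \cite[Chapter 3]{BP}.

\subsection{Chaos estimates}\label{sub:chaos}
The following facts can be found in \cite[Section 2]{RV14} and
\cite[Chapter 3]{BP}.
\begin{itemize}
\item[(M1)] Almost surely $M$ has no atoms. For every ball $O$ and every
$q\in(-\infty,4/\gamma^2)$ we have $\E[M(O)^q]<\infty$. The same moments of the
approximations \eqref{defM} are bounded as $\epsilon\to0$.
\item[(M2)] For $0<q<4/\gamma^2$ and fixed $z\in\C$, there is $C$ such that
$\E[M(\{|x-z|<r\})^q]\le Cr^{\gamma Qq-\gamma^2q^2/2}$ for all $r\le1$.
\end{itemize}
They imply the following form of the moment bound of \cite{DKRV}.

\begin{lemma}\label{lem:mom}
Let $\alpha_k<Q$ for all $k$, and let
$0<q<\frac4{\gamma^2}\wedge\min_k\frac2\gamma(Q-\alpha_k)$. Then
$\E[\rho(\alpha)^q]<\infty$ and
$\E[(\rho(\alpha)-\rho_n(\alpha))^q]\le Ce^{-cn}$. Moreover $\rho_1(\alpha)$ and
$\rho(\alpha)$ have all negative moments.
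\end{lemma}

\begin{proof}
By (M2), the part of $\rho(\alpha)$ in the annulus
$e^{-j-1}\le|x-z_k|<e^{-j}$, $k=1,2$, has $q$-th moment at most
$Ce^{-j\gamma q(Q-\alpha_k-\gamma q/2)}$. By inversion the same holds around
$z_3=\infty$. Sum over $j\ge n$, using subadditivity if $q\le1$ and Minkowski's
inequality if $q>1$. The other assertions follow from (M1).
\end{proof}

\subsection{The hypergeometric equation}
\begin{lemma}\label{lem:hyp}
Let $\theta_k>0$ and $t_0>0$ satisfy \eqref{sum}, and let $t_k=t_0+\theta_k$. If
$T$ is a positive continuous function on $\C$ which solves \eqref{bpz} in the
sense of distributions on $\C\setminus\{0,1\}$, then \eqref{T10} and \eqref{Texp}
hold.
\end{lemma}

\begin{proof}
On $\C\setminus((-\infty,0]\cup[1,\infty))$, the holomorphic solutions of
\eqref{bpz} have the basis
\[
F_-={}_2F_1(t_0,t_3;1-\theta_1;z),\qquad
F_+=z^{\theta_1}\,{}_2F_1(t_1,t_3+\theta_1;1+\theta_1;z).
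\]
A second basis $G_\pm$ is obtained by exchanging $\theta_1,\theta_2$ and replacing
$z$ by $1-z$. Gauss's connection formulas \cite[\S15.10]{DLMF} read
$F_i=\sum_jn_{ij}G_j$, with
\[
\begin{pmatrix}n_{--}&n_{-+}\\n_{+-}&n_{++}\end{pmatrix}=
\begin{pmatrix}
\dfrac{\Gamma(1-\theta_1)\Gamma(\theta_2)}{\Gamma(1-t_1)\Gamma(t_2)}&
\dfrac{\Gamma(1-\theta_1)\Gamma(-\theta_2)}{\Gamma(t_0)\Gamma(t_3)}\\[3mm]
\dfrac{\Gamma(1+\theta_1)\Gamma(\theta_2)}{\Gamma(1-t_0)\Gamma(1-t_3)}&
\dfrac{\Gamma(1+\theta_1)\Gamma(-\theta_2)}{\Gamma(t_1)\Gamma(1-t_2)}
\end{pmatrix}.
\]
The Wronskians of the two bases are $\theta_1$ and $-\theta_2$ times
$z^{\theta_1-1}(1-z)^{\theta_2-1}$, so $\det n=-\theta_1/\theta_2$.

Define $g_\pm$ by $(T,\partial T)=g_-(F_-,F_-')+g_+(F_+,F_+')$. Equation
\eqref{bpz} says that $\partial g_\pm=0$, so the $g_\pm$ are antiholomorphic by
Weyl's lemma. As $T$ is real, it also solves the complex conjugate of \eqref{bpz},
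and so does $\partial T$. Hence so do the $g_\pm$, and
$T=\sum_{i,j}h_{ij}F_i\overline{F_j}$ with constant $h_{ij}$. The same
representation holds, with other bases, near any point of $\C\setminus\{0,1\}$, so
$T$ is real analytic there.

Continuation around $0$ multiplies the two cross terms by
$e^{\pm2\pi i\theta_1}\neq1$, so they vanish. Thus
\[
T=T(0)\big(|F_-|^2-\omega|F_+|^2\big)
\]
for some constant $\omega$. For the same reason there is no cross term in the
basis $G_\pm$. This gives $\omega=n_{--}n_{-+}/(n_{+-}n_{++})$, which is the value
in \eqref{Texp}. Letting $z\to1$, we find
\[
\frac{T(1)}{T(0)}=n_{--}^2-\omega\,n_{+-}^2=\frac{n_{--}}{n_{++}}\det n
=\frac{l(\theta_2)\,l(t_1)}{l(\theta_1)\,l(t_2)} .\qedhere
\]
\end{proof}

\subsection{Functional relations for the DOZZ formula}
The function $\Upsilon$ is positive on $(0,Q)$. For
$\chi\in\{\frac\gamma2,\frac2\gamma\}$ it satisfies \cite{ZZ}
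\begin{equation}\label{shift}
\Upsilon(Q-x)=\Upsilon(x),\qquad\Upsilon(x+\chi)=\lambda(\chi x)\Upsilon(x),
\qquad\text{where }\lambda(t)=\chi^{1-2t}l(t).
\end{equation}
In particular $\Upsilon'(0)=\Upsilon(\frac\gamma2)$. We also need the complex beta
integral \cite{DF}: if $b_k<1$ and $b_1+b_2+b_3=2$, then
\begin{equation}\label{beta}
\int_\C|x|^{-2b_1}|x-1|^{-2b_2}d^2x=\frac\pi{l(b_1)l(b_2)l(b_3)} .
\end{equation}

\begin{lemma}\label{lem:dozz}
\begin{itemize}
\item[(i)] The function $\CD/\Gamma(s)$ is positive and real analytic on $U$.
\item[(ii)] In the setting of Section \ref{sub:four}, the product
$\CD(\alpha-\chi e_k)\,l(t_k)/l(\theta_k)$ does not depend on $k$.
\item[(iii)] In the setting of Section \ref{sec:refl}, the ratio
$\omega\,\CD(\alpha-\chi e_1)/\CD(\hat\alpha)$ depends only on $\alpha_1$.
\item[(iv)] The set $U$ contains points with $s=0$ and with $s=-1$, and $f=1$ at
all such points.
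\end{itemize}
\end{lemma}

\begin{proof}
(i) With $y_k=\frac{\bar\alpha}2-\alpha_k=\frac{\gamma s}2+Q-\alpha_k$, we have
\begin{equation}\label{DN}
\frac{\CD(\alpha)}{\Gamma(s)}=\Lambda^{-s}N(s)\prod_{k=1}^3\frac{\Upsilon(\alpha_k)}{\Upsilon(y_k)},
\qquad N(s)=\frac{\Upsilon'(0)}{\Gamma(s)\Upsilon(\frac{\gamma s}2)} .
\end{equation}
On $U$ the $y_k$ are positive, and $y_i+y_j=\alpha_k<Q$ for
$\{i,j,k\}=\{1,2,3\}$. So all the $y_k$ and $\alpha_k$ lie in $(0,Q)$. Also
$-4/\gamma^2<s<Q/\gamma$. The factor $N$ is clearly positive and analytic for
$0<s<Q/\gamma$. For $-4/\gamma^2<s<1$ this follows from \eqref{shift}, which gives
\begin{equation}\label{N}
N(s)=\frac{(\frac\gamma2)^{2s-1}\,\Upsilon(\frac\gamma2)}{\Gamma(1-s)\,\Upsilon(\frac{\gamma s}2+\frac2\gamma)} .
\end{equation}

(ii) At the point $\alpha-\chi e_k$, the four arguments in the denominator of
\eqref{DOZZ} are $t_k/\chi+\chi$ and $t_j/\chi$ for $j\neq k$. After applying
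$x\mapsto Q-x$, the three arguments in the numerator are $\theta_k/\chi+\chi$ and
$\theta_j/\chi$ for $j\neq k$. By \eqref{shift}, the dependence on $k$ is
therefore through the factor
$\lambda(\theta_k)/\lambda(t_k)=\chi^{2t_0}l(\theta_k)/l(t_k)$.

(iii) At the point $\hat\alpha$, the arguments in the denominator are $t_1/\chi$,
$t_0/\chi+\chi$, $(1-t_3)/\chi$ and $(1-t_2)/\chi$. Since
$\Upsilon((1-t)/\chi)=\Upsilon(t/\chi+\chi)$, we get
\[
\frac{\CD(\hat\alpha)}{\CD(\alpha-\chi e_1)}
=\Lambda^{-\theta_1}\,\frac{\Upsilon(2Q-\alpha_1-\chi)}{\Upsilon(\alpha_1-\chi)}\cdot
\frac{\lambda(t_1)}{\lambda(t_0)\lambda(t_2)\lambda(t_3)} .
\]
By \eqref{sum}, the last fraction equals
$\chi^{-4\theta_1}\theta_1^2\,l(\theta_1)^2\,\omega$.

(iv) The points $\alpha_k\equiv\frac{2Q}3$ and $\alpha_k\equiv\frac4{3\gamma}$ lie
in $U$ and have $s=0$ and $s=-1$ respectively. If $s=0$, then
$\Upsilon(y_k)=\Upsilon(\alpha_k)$ and $N(0)=2/\gamma$, in agreement with
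\eqref{defC}. If $s=-1$, then $\gamma\bar\alpha=4$ and
$\Upsilon(y_k)=\Upsilon(\alpha_k+\frac\gamma2)$. Formulas \eqref{shift} and
\eqref{N} give
\[
\Lambda N(-1)=\pi\mu\Big(\frac\gamma2\Big)^{-2},\qquad
\prod_k\frac{\Upsilon(\alpha_k)}{\Upsilon(y_k)}=\frac\gamma2\prod_kl\Big(\frac{\gamma\alpha_k}2\Big)^{-1}.
\]
On the other hand,
$\E\rho(\alpha)=\int|x|^{-\gamma\alpha_1}|x-1|^{-\gamma\alpha_2}d^2x$. By
\eqref{beta}, the quantity \eqref{DN} is thus equal to
$2\gamma^{-1}\mu\,\E\rho(\alpha)$.
\end{proof}

\end{document}
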